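# A short proof of the Hille–Ploog theorem on chains of negative curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hille and Ploog attach a vector bundle $T$ to a chain of negative rational curves on a surface. Their main theorem says that $\operatorname{Hom}(T,-)$ identifies a natural category of sheaves with the category of $\operatorname{End}(T)$-modules. We prove it from the cohomology of line bundles on $\mathbb P^1$ and one induction. The proof also determines exactly which self-intersection numbers are allowed. It avoids the two general propositions on which the original proof rests, and we show that both are false as stated.

## 1. Statement and background

### Notation

We work over an algebraically closed field $k$. Modules are finite-dimensional right modules. We write $\langle\,\cdot\,\rangle$ for the triangulated subcategory, closed under summands, generated by the given objects. We write $\operatorname{Filt}(\,\cdot\,)$ for the category of objects having a finite filtration with factors among the given ones. The formula $\operatorname{Ext}^*(A,B)=k$ means that $\operatorname{Hom}(A,B)$ is one-dimensional and all other Ext groups vanish.

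Following [HPl], an object $T$ is *exact tilting* if $\operatorname{Ext}^{>0}(T,T)=0$ and every surjection between objects of $\operatorname{add}T$ splits.

Let $X$ be a smooth projective surface with $\operatorname{Ext}^*(\mathcal O_X,\mathcal O_X)=k$. Let $C_1,\dots,C_t$ be a chain of smooth rational curves on $X$: consecutive curves meet transversally in one point, and the others are disjoint. Put $E_{-1}=0$ and
$$E_j=\mathcal O(-C_1-\dots-C_{t-j}),\qquad S_j=E_j/E_{j-1}\qquad(0\le j\le t).$$
Thus $E_0\subset\dots\subset E_t=\mathcal O$, and
$$(S_0,\dots,S_t)=\bigl(E_0,\ \mathcal O_{C_t}(-1),\ \dots,\ \mathcal O_{C_2}(-1),\ \mathcal O_{C_1}\bigr).$$
Let $\mathcal E=(E_0,\dots,E_t)$ and $\operatorname{Coh}_{\mathcal E}X=\langle\mathcal E\rangle\cap\operatorname{Coh}X$.

The *universal extension* of $\mathcal E$ [DR, HPe] is $T=T^{(t)}$, where $T^{(0)}=E_0$ and $T^{(j)}=U_j\oplus E_j$. Here
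$$0\to E_j\otimes V_j^*\to U_j\to T^{(j-1)}\to0,\qquad V_j=\operatorname{Ext}^1(T^{(j-1)},E_j),\tag{1}$$
is the extension whose pushout along $\mathrm{id}\otimes v\colon E_j\otimes V_j^*\to E_j$ has class $v$, for every $v\in V_j$. Three facts are immediate from the definition.

* **(T1)** $T^{(j)}\in\operatorname{Filt}(E_0,\dots,E_j)$. In particular, $T$ is a vector bundle in $\operatorname{Filt}(S_0,\dots,S_t)$.
* **(T2)** $\langle T^{(j)}\rangle=\langle T^{(j-1)},E_j\rangle$, so $\langle T\rangle=\langle\mathcal E\rangle$.
* **(T3)** Universal extensions commute with direct sums. So $T=T_0\oplus\dots\oplus T_t$, where $T_i$ surjects onto $E_i$ with kernel in $\operatorname{Filt}(E_{i+1},\dots,E_t)$.

Set $\Lambda=\operatorname{End}(T)$ and $\Phi=\mathrm R\operatorname{Hom}(T,-)$.

**Theorem.** *Assume*
$$C_i^2\le-2\ \text{ for } i<t,\qquad C_t^2\le-1.\tag{N}$$

**(a)** *$\mathcal E$ is an exceptional sequence and $T$ is an exact tilting bundle.*

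**(b)** *$\Phi\colon\langle\mathcal E\rangle\to D^b(\operatorname{mod}\Lambda)$ is an equivalence. It restricts to an equivalence of abelian categories*
$$\operatorname{Hom}(T,-)\colon\operatorname{Coh}_{\mathcal E}X\xrightarrow{\ \sim\ }\operatorname{mod}\Lambda .$$
*In particular, $\langle\mathcal E\rangle\simeq D^b(\operatorname{Coh}_{\mathcal E}X)$.*

**(c)** *$\operatorname{Coh}_{\mathcal E}X=\operatorname{Filt}(S_0,\dots,S_t)$. This is also the abelian subcategory of $\operatorname{Coh}X$ generated by the $E_i$ under kernels, cokernels and extensions.*

**(d)** *$\Lambda$ is quasi-hereditary with standard modules $\operatorname{Hom}(T,E_i)$, and has global dimension at most $2$.*

### Previous work

When all $C_i^2\le-2$, this is the main theorem of Hille and Ploog [HPl, Theorem B and Theorem 2.5]. Numbering and comments on [HPl] refer to its arXiv version. Their argument has five steps.

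1. They verify a list of conditions (†) on the groups $\operatorname{Ext}^*(E_i,E_j)$ and the maps $E_i\to E_j$.
2. They quote [HPe] for $\operatorname{Ext}^{>0}(T,T)=0$, and tilting theory for the derived equivalence.
3. They argue that (†) makes $T$ exact (Proposition 1.6).
4. They argue that every exact tilting object gives an abelian equivalence (Theorem A, Proposition 1.3), and then identify the $S_j$ as the simple objects (Proposition 1.7).
5. They quote the Dlab–Ringel theorem that algebras of global dimension two are quasi-hereditary.

The theorem is used in [KK] and [KKS], which refer to [HPl] for the proof. I know of no other proof in the literature.

The closest general result is due to Bodzenta and Bondal [BB]. If an exceptional sequence and its left dual both lie in the heart of a t-structure, then that heart meets the category they generate in a highest weight category. Their proof uses glued t-structures and Dlab–Ringel standardisation. To apply it here, one would still have to show that the left dual of $\mathcal E$, which is defined by iterated mutations, consists of sheaves.

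### What is new

We prove directly that
$$\operatorname{Ext}^*(T,S_j)=k\quad\text{for all } j.$$
So the $S_j$ are sent to one-dimensional modules, and the whole theorem follows formally. Exactness of $T$ becomes a consequence of the equivalence. The complete proof is Section 2. It uses only basic homological algebra, and no result of [HPl], [HPe], [DR] or [BB].

Hypothesis (N) is slightly weaker than that of [HPl], and Section 3 shows that it is necessary. That section also gives counterexamples to the general statements in steps 3 and 4, together with a corrected form of Theorem A.

The techniques are classical. Building projectives by universal extensions and testing them against simple objects is as in [BGS, §3.2]; compare [DR]. Recognising a heart by its simple objects is standard; see [KY].

## 2. The proof

### Step 1. A degree count

**Lemma 1.**

1. *$\operatorname{Ext}^*(E_j,S_j)=k$.*
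2. *$\operatorname{Ext}^*(E_i,S_j)=0$ for $i>j$.*
3. *If* (N) *holds and $i<j$, then $\operatorname{Ext}^n(E_i,S_j)=0$ for $n\ne1$.*

*Proof.* Let $j\ge1$ and write $B_j=C_{t+1-j}$. Then $E_{j-1}=E_j(-B_j)$ and $S_j=E_j|_{B_j}$. Hence $\operatorname{Ext}^*(E_i,S_j)=H^*(\mathbb P^1,\mathcal O(d_{ij}))$, where
$$d_{ij}=\deg\,(E_j\otimes E_i^{-1})|_{B_j}=\begin{cases}-1&i>j,\\ 0&i=j,\\ B_j^2&i=j-1,\\ B_j^2+1&i<j-1.\end{cases}\tag{2}$$
Condition (N) says exactly that $d_{ij}<0$ whenever $0\le i<j$. This proves the lemma for $j\ge1$.

It remains to treat $S_0=E_0$. Every line bundle $L$ on $X$ has $\operatorname{Ext}^*(L,L)=k$, which gives part 1. For $i>0$, the quotient map $E_i\to S_i$ induces an isomorphism from $\operatorname{Ext}^*(E_i,E_i)=k$ to $\operatorname{Ext}^*(E_i,S_i)=k$. So $\operatorname{Ext}^*(E_i,-)$ vanishes on $E_{i-1}$. It also vanishes on $E_{i-1}/E_0\in\operatorname{Filt}(S_1,\dots,S_{i-1})$, and therefore on $E_0$. ∎

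### Step 2. The induction

**Lemma 2.** *If* (N) *holds, then $\operatorname{Ext}^*(T^{(j)},S_l)=k$ for all $l\le j$.*

*Proof.* The case $j=0$ is Lemma 1(1). Let $j\ge1$ and assume the statement for $A=T^{(j-1)}$.

If $l<j$, then $\operatorname{Ext}^*(E_j,S_l)=0$. So (1) gives $\operatorname{Ext}^*(T^{(j)},S_l)=\operatorname{Ext}^*(A,S_l)=k$.

Let $l=j$. The summand $E_j$ contributes $k$, so we must show $\operatorname{Ext}^*(U_j,S_j)=0$. Apply $\operatorname{Ext}^*(-,S_j)$ to (1). By Lemma 1(1), $\operatorname{Ext}^*(E_j\otimes V_j^*,S_j)$ is $V_j$, placed in degree $0$. By (T1) and Lemma 1(3), $\operatorname{Ext}^*(A,S_j)$ is concentrated in degree $1$. So it suffices to show that the connecting map
$$V_j=\operatorname{Ext}^1(A,E_j)\longrightarrow\operatorname{Ext}^1(A,S_j)$$
is bijective. By the definition of (1), this is the map induced by the surjection $E_j\to S_j$. That surjection has kernel $E_{j-1}\in\operatorname{Filt}(S_0,\dots,S_{j-1})$, and the induction hypothesis gives $\operatorname{Ext}^{>0}(A,E_{j-1})=0$. Hence the map is bijective. ∎

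### Step 3. From simple modules to all modules

**Lemma 3.** *Let $\mathcal A$ be an abelian category, $\mathcal D\subset D^b(\mathcal A)$ a strictly full triangulated subcategory, and $\Lambda$ a finite-dimensional algebra. Let $\Phi\colon\mathcal D\to D^b(\operatorname{mod}\Lambda)$ be a fully faithful triangulated functor. Suppose that $S_0,\dots,S_t\in\mathcal D\cap\mathcal A$, and that the $\Phi S_j$ are exactly the simple $\Lambda$-modules.*

*Then $\Phi$ is an equivalence and restricts to an equivalence $\mathcal D\cap\mathcal A\to\operatorname{mod}\Lambda$. Moreover, $\mathcal D\cap\mathcal A=\operatorname{Filt}(S_0,\dots,S_t)$, and this category is closed under kernels and cokernels in $\mathcal A$.*

*Proof.* Put $\mathcal F=\operatorname{Filt}(S_0,\dots,S_t)$. Short exact sequences in an abelian category correspond to distinguished triangles with all three vertices in that category. So $\mathcal F\subset\mathcal D\cap\mathcal A$, and $\Phi$ sends $\mathcal F$ to modules. Since $\Phi$ is bijective on $\operatorname{Ext}^1$, induction on length shows that every module is isomorphic to $\Phi F$ for some $F\in\mathcal F$. Modules generate $D^b(\operatorname{mod}\Lambda)$ under shifts and cones, so $\Phi$ is an equivalence.

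The inverse of $\Phi$ gives an exact, fully faithful functor $\operatorname{mod}\Lambda\to\mathcal A$ with essential image $\mathcal F$. So $\mathcal F$ is closed under kernels and cokernels.

Finally, let $0\ne F\in\mathcal D\cap\mathcal A$. Let $a\le b$ be the lowest and highest degrees in which $\Phi F$ has cohomology. Write these two cohomology modules as $\Phi G$ and $\Phi G'$ with $G,G'\in\mathcal F$. Truncation gives nonzero maps $\Phi G[-a]\to\Phi F$ and $\Phi F\to\Phi G'[-b]$. Hence $\operatorname{Ext}^a(G,F)\ne0$ and $\operatorname{Ext}^{-b}(F,G')\ne0$, so $a\ge0\ge b$. Thus $\Phi F$ is a module, and $F\in\mathcal F$. ∎

### Proof of the Theorem

**(b) and (c).** By Lemma 2, each $\Phi S_j$ is a one-dimensional module, hence simple. Since $T\in\operatorname{Filt}(S_0,\dots,S_t)$, it follows that $\operatorname{Ext}^{>0}(T,T)=0$, and that $\Phi T=\Lambda$ has a composition series with factors among the $\Phi S_j$. Every simple module is a quotient of $\Lambda$, so the $\Phi S_j$ are all the simple modules.

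Because $\Phi T=\Lambda$, the maps
$$\operatorname{Hom}(F,G[n])\to\operatorname{Hom}(\Phi F,\Phi G[n])\qquad(n\in\mathbb Z)$$
are bijective for $F=G=T$. In each variable this property passes to shifts, to summands and, by the five lemma, to cones. So $\Phi$ is fully faithful on $\langle T\rangle=\langle\mathcal E\rangle$, which contains the $S_j$.

Lemma 3 now gives (b). It also shows that $\operatorname{Coh}_{\mathcal E}X=\operatorname{Filt}(S_0,\dots,S_t)$ is closed under kernels, cokernels and extensions. Any full subcategory with these closure properties that contains the $E_i$ also contains the $S_j$, and hence $\operatorname{Filt}(S_0,\dots,S_t)$. This gives (c).

**(a).** The $E_i$ are exceptional because they are line bundles. For $i>j$, Lemma 1(2) gives $\operatorname{Ext}^*(E_i,E_j)=0$, since $E_j\in\operatorname{Filt}(S_0,\dots,S_j)$. By (b), the objects of $\operatorname{add}T$ are projective in $\operatorname{Coh}_{\mathcal E}X$, so every surjection between them splits.

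**(d).** By (T3), $\operatorname{Hom}(T_j,S_j)\ne0$. Since $\operatorname{Hom}(T,S_j)$ is one-dimensional, $\dim\operatorname{Hom}(T_i,S_j)=\delta_{ij}$. So the $\Phi S_i$ are pairwise non-isomorphic, and $\Phi T_i$ is the projective cover of $\Phi S_i$. Consider the surjections
$$\Phi T_i\twoheadrightarrow\Phi E_i\twoheadrightarrow\Phi S_i .$$
The first kernel is filtered by the $\Phi E_l$ with $l>i$, and the second by the $\Phi S_l$ with $l<i$. This is the highest weight definition of a quasi-hereditary algebra with standard modules $\Phi E_i$ [CPS]. The bound on the global dimension follows from (b), since $\operatorname{Ext}^{>2}$ vanishes between coherent sheaves on a smooth projective surface. ∎

In [HPe] the universal extension is defined by retaining one indecomposable summand of each $T_i$. The proof of (d) shows that under (N) the $T_i$ are already indecomposable, so the two conventions agree.

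## 3. Sharpness, and the general statements of [HPl]

Nothing in this section is needed for the Theorem. We first record the valid part of [HPl, Theorem A], with the argument given there.

**Lemma 4** (Hille–Ploog). *Let $T$ be an exact tilting object of an abelian category $\mathcal A$. Then $\langle T\rangle\cap\mathcal A$ consists of the objects $F$ that have a finite left resolution by objects of $\operatorname{add}T$. Each such $F$ satisfies $\operatorname{Ext}^{>0}(T,F)=0$.*

*Proof.* The category $K^b(\operatorname{add}T)\simeq K^b(\operatorname{proj}\operatorname{End}T)$ is idempotent complete. It embeds fully faithfully in $D^b(\mathcal A)$ because $\operatorname{Ext}^{>0}(T,T)=0$. So any $F\in\langle T\rangle\cap\mathcal A$ is represented by a bounded complex over $\operatorname{add}T$.

If this complex ends in positive degree, its last differential is surjective and therefore splits. Removing a contractible summand shortens the complex. Repeating this gives a finite left resolution of $F$. The converse inclusion is clear, and the vanishing follows by dimension shifting. ∎

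### Condition (N) is necessary

**Proposition 5.** *Let $C_1,\dots,C_t$ be a chain as in Section 1 for which* (N) *fails. Then $\operatorname{Ext}^1(T,K)\ne0$ for some $K\in\operatorname{Coh}_{\mathcal E}X$. Consequently, $\Phi$ does not send $\operatorname{Coh}_{\mathcal E}X$ into $\operatorname{mod}\Lambda$, and $T$ is not exact tilting.*

*Proof.* By (2), $d_{0j}\ge0$ for some $j\ge1$. Then $S_j\otimes E_0^{-1}$ is globally generated, so there is an exact sequence
$$0\to K\to E_0^{\oplus m}\to S_j\to0,$$
and $K\in\operatorname{Coh}_{\mathcal E}X$. By (T3) and Lemma 1(2), $\operatorname{Hom}(T_j,E_0)=0$ while $\operatorname{Hom}(T_j,S_j)\ne0$. Hence $\operatorname{Ext}^1(T_j,K)\ne0$. The last claim follows from (T2) and Lemma 4. ∎

Thus the universal extension is exact tilting if and only if (N) holds.

### Two counterexamples

Proposition 1.6 of [HPl] asserts that the universal extension of an exceptional sequence in an abelian category is exact tilting under the following conditions (†): $\operatorname{Ext}^{\ge2}(E_i,E_j)=0$, $\dim\operatorname{Hom}(E_i,E_j)\le1$, and every nonzero map $E_i\to E_j$ is injective.

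**Example 6.** Blow up a point of $\mathbb P^2$, and then a point of the exceptional curve. This gives a chain with $C_1^2=-1$ and $C_2^2=-2$.

The line bundles $\mathcal O_{C_1}(C_1)$, $\mathcal O_{C_2}(C_2)$ and $\mathcal O_{C_2}(C_1+C_2)$ have negative degree. The restriction sequences therefore give $h^0(\mathcal O(D))=1$ and $h^2(\mathcal O(D))=0$ for $D=C_1,\ C_2,\ C_1+C_2$. So (†) holds, as also noted in [HPl, Remark 2.2]. But (N) fails, so $T$ is not exact tilting by Proposition 5.

Theorem A of [HPl] asserts that $\operatorname{Hom}(T,-)\colon\langle T\rangle\cap\mathcal A\to\operatorname{mod}\operatorname{End}(T)$ is an equivalence for every exact tilting object $T$. Its proof infers essential surjectivity from the fact that the projective modules lie in the image. That inference is not valid.

**Example 7.** Let $X$ be the Hirzebruch surface $\mathbb F_2$, with negative section $\Sigma$ and fibre $f$. Put $L=\mathcal O(\Sigma+f)$ and $T=\mathcal O\oplus L$. The sequence
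$$0\to\mathcal O(f)\to L\to\mathcal O_\Sigma(-1)\to0$$
shows that $h^0(L)=2$, that $H^{>0}(L)=0$, and that all sections of $L$ vanish on $\Sigma$. Also $H^*(L^{-1})=0$, because $L^{-1}$ has degree $-1$ on the fibres. So $\operatorname{Ext}^{>0}(T,T)=0$, and $\operatorname{End}(T)$ is the Kronecker algebra.

A morphism $\mathcal O^a\oplus L^b\to\mathcal O^c\oplus L^d$ is a matrix $\left(\begin{smallmatrix}\alpha&0\\ \gamma&\beta\end{smallmatrix}\right)$, where $\alpha,\beta$ are constant and $\gamma$ vanishes on $\Sigma$. If it is surjective, evaluation at a point of $\Sigma$ shows that $\alpha,\beta$ have right inverses $\alpha',\beta'$. Then $\left(\begin{smallmatrix}\alpha'&0\\ -\beta'\gamma\alpha'&\beta'\end{smallmatrix}\right)$ is a section. So $T$ is exact tilting.

Let $G\in\langle T\rangle$ be the cone of the evaluation map $H^0(L)\otimes\mathcal O\to L$. Then $\operatorname{Ext}^*(\mathcal O,G)=0$ and $\operatorname{Ext}^*(L,G)=k$, so $M=\mathrm R\operatorname{Hom}(T,G)$ is a simple module. Suppose $M\cong\operatorname{Hom}(T,F)$ for a sheaf $F\in\langle T\rangle$. Lemma 4 gives $M\cong\mathrm R\operatorname{Hom}(T,F)$, and full faithfulness gives $F\cong G$. This is impossible, because $G$ has rank $-1$.

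### A corrected form of Theorem A

**Corollary 8.** *Let $T$ be an object of a $k$-linear abelian category $\mathcal A$ with $\operatorname{Ext}^{>0}(T,T)=0$ and $\Lambda=\operatorname{End}(T)$ finite-dimensional. Assume, as in* [HPl], *that $\Phi=\mathrm R\operatorname{Hom}(T,-)\colon\langle T\rangle\to D^b(\operatorname{mod}\Lambda)$ is an equivalence.*

*Then $\Phi$ restricts to an equivalence $\langle T\rangle\cap\mathcal A\to\operatorname{mod}\Lambda$ if and only if $\Phi^{-1}$ sends every simple module into $\mathcal A$. In that case $T$ is exact tilting, and $\langle T\rangle\cap\mathcal A$ consists of the objects with a finite left resolution by objects of $\operatorname{add}T$.*

*Proof.* The condition is clearly necessary, and it is sufficient by Lemma 3. When it holds, the objects of $\operatorname{add}T$ are projective in $\langle T\rangle\cap\mathcal A$. So $T$ is exact tilting, and Lemma 4 applies. ∎
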